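\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\Ot}{\widetilde{\Omega}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A monomial approach to the Kontsevich complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
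\maketitle

\begin{abstract}
T.~Mochizuki identified the Kontsevich complexes of a morphism
$f:X\to\PP^1$ with the relative de Rham complexes of the $V$-filtration
of the mixed twistor $\cD$-module of $\tau f$.
We give a short proof of this theorem.
In a polynomial model, each weight space of the $V$-filtration
is a principal ideal generated by a product of linear forms.
Both the strictness of the graded pieces and the quasi-isomorphism
can be read off from this product.
A grading argument then carries the result to the analytic sheaves.

\vspace{.1in}
\noindent
Keywords: Kontsevich complex, $V$-filtration,
mixed twistor $\cD$-module, weight decomposition.

\vspace{.1in}
\noindent
MSC: 14F10, 32C38, 32S35.
\end{abstract}

\section{Introduction}

\subsection{Mixed twistor $\cD$-modules}

Let $\varphi$ be a meromorphic function on a complex manifold $Y$,
with poles in a hypersurface $Z$.
The $\cD$-module $(\cO_Y(*Z),d+d\varphi)$ underlies
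a mixed twistor $\cD$-module $\cT_*(\varphi,Z)$
\cite{MTM,GKZ},
so the general theory controls its direct images and nearby cycles.
To draw conclusions about differential forms,
one has to compute a $V$-filtration and its de Rham complex.
Mochizuki \cite{MoK} did so in the case that leads to
the Kontsevich complexes.
Our purpose is to replace his computation by a shorter
and more elementary one.

\paragraph{$\cR$-modules}
Only the $\cR$-module underlying $\cT_*(\varphi,Z)$ will concern us.
Here $\cR_Y$ is the sheaf of rings on $\C_\lambda\times Y$
generated, in local coordinates $(y_i)$,
by the holomorphic functions and the operators
$\eth_{y_i}=\lambda\partial_{y_i}$.
It acts on the rank one module $\cO_{\C_\lambda\times Y}(*Z)\,\upsilon$ by
\[
 \eth_{y_i}(g\upsilon)
 =(\lambda\partial_{y_i}g+g\,\partial_{y_i}\varphi)\,\upsilon .
\]
(A divisor and its pull-back by a projection are denoted by the same letter.)
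The $\cR_Y$-module $\cL_*(\varphi,Z)$ underlying $\cT_*(\varphi,Z)$
is a submodule of this one.
The two facts that we use about it are stated in \S\ref{ss:prelim}.

\subsection{Main result}
\label{ss:main}

Fix a complex projective manifold $X$ of dimension $n$,
a normal crossing hypersurface $D\subset X$,
and a morphism $f:X\to\PP^1$ whose pole divisor $P=f^*(\infty)$
is supported in $D$.
We do not assume that $P$ is reduced.
Put $X^{(1)}=\C_\tau\times X$,
and write $\cO$ for the structure sheaf of $\C_\lambda\times X^{(1)}$.
Taking $\varphi=\tau f$, we obtain
\[
 \cE:=\cO(*D)\,\upsilon,\qquad
 \Mt:=\cL_*(\tau f,D)(*\tau)\subset\cE(*\tau).
\]
Let $\cR\subset\cR_{X^{(1)}}$ be the subring generated by $\cO$
and the operators $\eth_{x_i}$ in the directions of $X$.
Adjoining $\tau\eth_\tau$ to $\cR$ gives a ring $V_0\cR$.
The $V$-filtration of $\Mt$ along $\tau$ is
the unique increasing filtration $U_\alpha=U_\alpha\Mt$ $(\alpha\in\R)$
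with the following properties
(see \cite[Chapter 3]{Sabbah} for uniqueness).
\begin{description}
\item[(V1)]
The $U_\alpha$ are coherent $V_0\cR$-modules with union $\Mt$,
and $U_{\alpha+\epsilon}=U_\alpha$ for small $\epsilon>0$.
\item[(V2)]
$\tau U_\alpha=U_{\alpha-1}$ and $\eth_\tau U_\alpha\subset U_{\alpha+1}$.
\item[(V3)]
With $U_{<\alpha}=\bigcup_{\beta<\alpha}U_\beta$,
the quotient $U_\alpha/U_{<\alpha}$ is strict
(flat over $\cO_{\C_\lambda}$),
and $\tau\eth_\tau+\alpha\lambda$ is nilpotent on it.
\end{description}
Let $\pi:\C_\lambda\times X^{(1)}\to X$ be the projection,
and put $\Ot^j=\lambda^{-j}\pi^*\Omega_X^j$.
The relative de Rham complex of an $\cR$-module $\cN$ is
$\cN\otimes_{\cO}\Ot^\bullet$, with the differential induced by
$w\mapsto\sum_i\eth_{x_i}w\otimes dx_i/\lambda$.

\paragraph{Kontsevich complexes}
For $0\le\alpha<1$, let $[\alpha P]$ be the divisor obtained by
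rounding down the coefficients of $\alpha P$. Put
\begin{gather*}
 \Omega_f^j=\bigl\{\omega\in\Omega_X^j(\log D)\ \big|\
   df\wedge\omega\in\Omega_X^{j+1}(\log D)\bigr\},\\
 \Omega^j_f(\alpha)=\Omega_f^j\otimes\cO_X([\alpha P]),\qquad
 \Ot_f^j(\alpha)=\lambda^{-j}\pi^*\Omega_f^j(\alpha).
\end{gather*}
With the differential $d+\lambda^{-1}\tau\,df$,
the sheaves $\Ot^j_f(\alpha)$ form the family of Kontsevich complexes.
The group $\C^*$ acts on all these objects by
$(\lambda,\tau)\mapsto(t\lambda,t\tau)$, fixing $\upsilon$.
We prove the main theorem of \cite{MoK},
together with the description of $U_\alpha\Mt$ given there.

\begin{theorem}[Mochizuki]
\label{thm:main}
Let $0\le\alpha<1$.
\begin{description}
\item[\rm(i)]
We have $U_\alpha\Mt=\cR\cdot\cO(D+[\alpha P])\,\upsilon$.
\item[\rm(ii)]
The map $\omega\mapsto\upsilon\otimes\omega$ is
a $\C^*$-equivariant quasi-isomorphism
\[
 \bigl(\Ot_f^\bullet(\alpha),\,d+\lambda^{-1}\tau\,df\bigr)
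 \longrightarrow U_\alpha\Mt\otimes\Ot^\bullet .
\]
\end{description}
\end{theorem}

Near a point of $P$ we may assume that $f=x^{-k}$ is a monomial.
Give $x^m$ the weight $m$ and $\tau$ the weight $k$,
so that $\tau f$ has weight zero, and put $s=\tau\eth_\tau$.
With polynomial coefficients,
the part of weight $m$ of the right hand side of (i)
consists of the multiples of
\begin{equation}
\label{eq:intro}
 \prod_i\ \prod_{m_i<j<-\alpha k_i}(j\lambda-k_is)\cdot x^m\upsilon .
\end{equation}
When $\alpha$ crosses a jump,
the product changes by a power of $s+\alpha\lambda$, up to a constant.
This gives (V3).
When $m_i<-\alpha k_i$ is lowered by one,
it gains the factor $m_i\lambda-k_is$,
which is exactly the action of $x_i\eth_{x_i}$.
Hence the de Rham complex is acyclic in such weights.
In the other weights, its quotient by the Kontsevich complex
is acyclic because exterior multiplication by $df/f$ is exact.

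\subsection{Applications and earlier work}

In \cite{MoK}, Theorem \ref{thm:main} is combined with
general results on mixed twistor $\cD$-modules to show that
$\dim\mathbb{H}^i(X,(\Omega_f^\bullet(\alpha),\lambda d+\tau\,df))$
does not depend on $(\lambda,\tau)$ or $\alpha$.
This is a conjecture of Kontsevich, established by
Esnault, Sabbah and Yu \cite{ESY},
with cases due to Kontsevich and M.~Saito.
The theorems of Sabbah and Yu \cite{SY} on the Kontsevich bundles
are recovered in the same way.
We do not repeat these deductions.

The proof of Theorem \ref{thm:main} in \cite{MoK} works with
convergent series.
It constructs ``primitive expressions'' of sections
and proves that their leading terms are well defined.
A second kind of expression is developed for strictness.
The two complexes are then compared through
an intermediate logarithmic complex,
by induction on the branches of $D$,
separately for $\tau=0$ and $\tau\neq0$.
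We need none of these steps, and we use no lemma of \cite{MoK}.

Several of our ingredients are known.
The generators in (i) and the map in (ii) are Mochizuki's.
The closest other work is \cite[Part II]{SY},
which treats the corresponding filtered $\cD$-module
and compares it with the Kontsevich complexes.
There, sections of the $V$-filtration are expanded by means of
products of linear polynomials in the Euler operator,
and (\ref{eq:intro}) is a homogeneous version of those products.
The use of the Euler operator as a polynomial variable
goes back to Malgrange \cite{Malgrange}.
The first case in \S\ref{ss:qis-proof} follows the mechanism of Deligne's
comparison of logarithmic and meromorphic forms \cite[II.3]{Deligne}.
The exactness of $(df/f)\wedge$, used in the second case,
is also used in \cite{ESY,MoK}.
For a related resolution of nearby cycles by logarithmic forms,
see \cite{CM}.

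The simplification comes from two observations.
First, the whole de Rham complex splits by weights,
so that (\ref{eq:intro}) settles both parts of the theorem
for polynomial coefficients.
Second, strictness makes this complex free over $\C[\lambda,\tau]$.
This turns the polynomial quasi-isomorphism into a filtered one,
which passes to every analytic stalk by flatness.

\paragraph{Outline of the paper}
All the computations are in \S\ref{s:poly},
which concerns modules over polynomial rings.
In \S\ref{s:twistor} we deduce Theorem \ref{thm:main}.

\section{The case of polynomial coefficients}
\label{s:poly}

\subsection{Weight decomposition}

Fix $0\le\ell\le n$ and $k\in\Z_{\ge0}^\ell$; we allow $k=0$.
For $m\in\Z^\ell$ put $x^m=x_1^{m_1}\cdots x_\ell^{m_\ell}$.
We order $\Z^\ell$ componentwise.
For $I\subset\{1,\dots,n\}$,
let $\one_I\in\Z^\ell$ be the indicator vector of $I\cap\{1,\dots,\ell\}$.
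We write $\one_i=\one_{\{i\}}$ and $\one=(1,\dots,1)$. Put
\[
 T=\C[\lambda,\tau],\qquad A=T[x_1,\dots,x_n],\qquad
 E=A[x_1^{-1},\dots,x_\ell^{-1}]\,\upsilon,\qquad u=\tau x^{-k}.
\]
On $E$ and $E[\tau^{-1}]$ we have the commuting operators
\[
 \eth_i=\lambda\partial_{x_i}+\partial_{x_i}(u)\quad(1\le i\le n),
 \qquad s=\lambda\tau\partial_\tau+u .
\]
The operator $s$ commutes with $\lambda$ and the $x_i$,
and $\tau s=(s-\lambda)\tau$.
Let $R=\sum_\nu A\eth^\nu=\sum_\nu\eth^\nu A$ be the ring
generated by $A$ and the $\eth_i$.

Put $B=\C[\lambda,x_{\ell+1},\dots,x_n]$ and $e_m=x^m\upsilon$. Then
\[
 E=\bigoplus_{m\in\Z^\ell}E_m,\qquad E_m=B[u]\,e_m .
\]
We call $m$ the \emph{weight} of the elements of $E_m$.
Multiplication by a monomial of $A$ adds a vector $\ge0$ to the weight.
Since $s(u^je_m)=(u+j\lambda)u^je_m$,
the element $s^je_m$ is $e_m$ times a monic polynomial of degree $j$ in $u$.
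Therefore
\[
 E_m=S\,e_m\quad\text{is free of rank one over the polynomial ring }S=B[s].
\]
For $i\le\ell$ the operators $x_i$ and $\eth_i$ are $S$-linear, and we have
\begin{equation}
\label{eq:action}
 x_ie_m=e_{m+\one_i},\qquad
 \eth_ie_m=(m_i\lambda-k_is)\,e_{m-\one_i},\qquad
 \tau e_{m-k}=s\,e_m .
\end{equation}
In particular, $x_i\eth_i$ acts on $E_m$ as $m_i\lambda-k_is$.
For $i>\ell$, the operator $\eth_i$ acts on $Se_m$
as $\lambda\partial_{x_i}$ on the coefficients.

\subsection{$V$-filtration along $\tau$}

For $0\le\alpha<1$ we write $p=[\alpha k]$, taken componentwise.
Define $R$-submodules of $E[\tau^{-1}]$ by
\[
 N_\alpha=R\,e_{-p-\one},\qquad
 N_{\alpha-r}=\tau^rN_\alpha\quad(r\in\Z).
\]
For any $\alpha\in\R$ and $m\in\Z^\ell$, put
\[
 b_{\alpha,m}=\prod_{i=1}^{\ell}\
 \prod_{\substack{j\in\Z\\ m_i<j<-\alpha k_i}}(j\lambda-k_is)\ \in S .
\]
No factor vanishes, because $k_i=0$ forces $j<0$. By definition,
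\begin{equation}
\label{eq:rec}
 b_{\alpha,m-\one_i}=
 \begin{cases}
  (m_i\lambda-k_is)\,b_{\alpha,m}&(m_i<-\alpha k_i),\\
  b_{\alpha,m}&(m_i\ge-\alpha k_i).
 \end{cases}
\end{equation}
For $0\le\alpha<1$, the inequality $m_i<-\alpha k_i$ means $m_i\le-p_i-1$,
and $b_{\alpha,m}=1$ whenever $m\ge-p-\one$.

\begin{lemma}
\label{lem:formula}
We have
\[
 N_\alpha=\bigoplus_m b_{\alpha,m}S\,e_m\quad(0\le\alpha<1),\qquad
 N_\alpha=\bigoplus_m s\,b_{\alpha,m}S\,e_m\quad(-1\le\alpha<0).
\]
\end{lemma}

\begin{proof}
Let $0\le\alpha<1$ and $c=-p-\one$.
The first sum contains $E_m$ for all $m\ge c$, hence contains $Ae_c$.
By (\ref{eq:action}) and (\ref{eq:rec}), it is stable under every $\eth_i$.
So it contains $N_\alpha=\sum_\nu\eth^\nu Ae_c$.

Conversely, $b_{\alpha,m}e_m=e_m$ lies in $N_\alpha$ if $m\ge c$, and
\[
 \eth_i(b_{\alpha,m}e_m)=b_{\alpha,m-\one_i}\,e_{m-\one_i}
 \qquad\text{if }m_i\le c_i .
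\]
Starting from $\max(m,c)$ and lowering one coordinate at a time,
we get $b_{\alpha,m}e_m\in N_\alpha$ for every $m$.
If some $k_i>0$, then $s$ acts on $E_m$ as
$(m_i\lambda-x_i\eth_i)/k_i\in R$.
If $k=0$, then $b_{\alpha,m}\in\C[\lambda]$ and $Se_m=B[\tau]e_m$.
In both cases $b_{\alpha,m}Se_m\subset N_\alpha$.

Finally, for $g\in S$ we have $\tau\,g(s)e_{m-k}=s\,g(s-\lambda)e_m$.
The substitution $s\mapsto s-\lambda$ is an automorphism of $S$
which takes $b_{\alpha,m-k}$ to $b_{\alpha-1,m}$.
This gives the formula for $N_{\alpha-1}=\tau N_\alpha$.
\end{proof}

\begin{proposition}
\label{prop:V}
The $N_\alpha$ $(\alpha\in\R)$ form an increasing filtration
stable under $s$. It is right continuous, with a discrete set of jumps.
Each $N_\alpha/N_{<\alpha}$ is free over $\C[\lambda]$
and is killed by $(s+\alpha\lambda)^{\ell+1}$.
\end{proposition}

\begin{proof}
If $\beta\le\alpha$, then $b_{\alpha,m}$ divides $b_{\beta,m}$.
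By Lemma \ref{lem:formula}, the $N_\alpha$ are thus increasing
and stable under $s$ for $-1\le\alpha<1$.
Right continuity and discreteness follow from the same properties of
$\alpha\mapsto[\alpha k]$.

Let $0\le\alpha<1$, and let $\epsilon>0$ be small.
The factors of $b_{\alpha-\epsilon,m}$ missing from $b_{\alpha,m}$
have $k_i>0$ and $j=-\alpha k_i$.
There is at most one for each $i$, and it equals $-k_i(s+\alpha\lambda)$.
For $\alpha=0$, Lemma \ref{lem:formula} supplies one more factor,
namely $s=s+\alpha\lambda$. Hence
\[
 N_\alpha/N_{<\alpha}\simeq\bigoplus_m S/(s+\alpha\lambda)^{\rho(m)}S,
 \qquad 0\le \rho(m)\le\ell+1 ,
\]
and this module is free over $\C[\lambda]$.
All assertions extend to arbitrary indices by the relation
$(s+(\alpha-r)\lambda)\,\tau^r=\tau^r(s+\alpha\lambda)$.
\end{proof}

Besides the weight, we use the grading of $E$ by
the total degree in $(\lambda,\tau)$. We call it the \emph{degree}.
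The $\eth_i$ have degree one, so $N_\alpha$ is a graded $T$-module.

\begin{corollary}
\label{cor:free}
For $0\le\alpha<1$, the $T$-module $N_\alpha$ has a homogeneous basis.
\end{corollary}

\begin{proof}
The quotient $N_\alpha/\tau N_\alpha=N_\alpha/N_{\alpha-1}$ is
a finite successive extension of modules $N_\beta/N_{<\beta}$,
so $\lambda$ is injective on it.
As $\tau$ is injective on $N_\alpha$, the Koszul complex gives
$\Tor_1^T(N_\alpha,T/(\lambda,\tau))=0$.
The degrees of $N_\alpha$ are bounded below.
By the graded Nakayama lemma, homogeneous lifts of a homogeneous basis of
$N_\alpha/(\lambda,\tau)N_\alpha$ form a basis of $N_\alpha$.
\end{proof}

\subsection{Quasi-isomorphism of complexes}

\subsubsection{Statements}

Fix $0\le\alpha<1$.
Let $\Lambda$ be the exterior algebra over $\C$ on the closed forms
\[
 \eta_i=\frac{dx_i}{\lambda x_i}\quad(i\le\ell),\qquad
 \eta_i=\frac{dx_i}{\lambda}\quad(i>\ell),
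\]
with its usual basis $(\eta_I)$. Put $\kappa=-\sum_{i\le\ell}k_i\eta_i$.
On $E\otimes\Lambda$ we have the $T$-linear differential
\begin{equation}
\label{eq:nabla}
 \nabla=d+u\,\kappa\wedge{}
 =\sum_{i\le\ell}x_i\eth_i\otimes(\eta_i\wedge{})
  +\sum_{i>\ell}\eth_i\otimes(\eta_i\wedge{}),
\end{equation}
where $d$ is the exterior derivative in $x$.
The de Rham complex of $N_\alpha$ is the subcomplex
\[
 C=\bigoplus_I x^{\one_I}N_\alpha\,\eta_I .
\]
It contains the module $L=Ae_{-p}\otimes\Lambda$ of twisted logarithmic forms.
The Kontsevich complex is
\[
 K=\{\omega\in L\mid x^{-k}\kappa\wedge\omega\in L\}.
\]
It is a subcomplex of $C$,
since $d$ preserves $L$ and $x^{-k}\kappa=d(x^{-k})/\lambda$ is closed.

\begin{proposition}
\label{prop:qis}
The inclusion $K\to C$ is a quasi-isomorphism.
\end{proposition}

As $\nabla$ is not $A$-linear, we cannot extend scalars in this statement.
We therefore refine it.
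Give each $\eta_i$ the degree $-1$.
Then $K$ and $C$ are graded $A$-modules, and $\nabla$ preserves the degree.
For a graded $T$-module $M$,
let $F_qM$ be the $T$-submodule generated by
the homogeneous elements of degree $\le q$.
The $x_i$ have degree zero, so $F_qK$ and $F_qC$ are
subcomplexes whose terms are $A$-modules.

\begin{proposition}
\label{prop:gr}
For every $q$, the map $\Gr^F_qK\to\Gr^F_qC$ is a quasi-isomorphism,
and the differentials of both complexes are $A$-linear.
\end{proposition}

\subsubsection{Proof of Proposition \ref{prop:qis}}
\label{ss:qis-proof}

Give the $\eta_i$ the weight zero.
Then $K$ and $C$ are the direct sums of their weight subcomplexes
$K_m$ and $C_m$. By Lemma \ref{lem:formula},
\[
 C_m=\bigoplus_I b_{\alpha,m-\one_I}S\,e_m\,\eta_I .
\]

\paragraph{The case where $m_i<-p_i$ for some $i$}
All weights of $L$ are $\ge-p$, so $K_m=0$.
For $I\not\ni i$, formula (\ref{eq:rec}) gives
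\[
 b_{\alpha,m-\one_I-\one_i}=(m_i\lambda-k_is)\,b_{\alpha,m-\one_I}.
\]
The $i$-th summand of (\ref{eq:nabla}) acts on $C_m$ as
$(m_i\lambda-k_is)\,\eta_i\wedge{}$,
and $m_i\lambda-k_is$ is a nonzero element of the domain $S$.
So this summand maps the terms of $C_m$ without $\eta_i$
bijectively onto the terms with $\eta_i$.
Thus $C_m$ is, up to a shift, the cone of an isomorphism, and it is acyclic.

\paragraph{The case $m\ge-p$}
Now every $b_{\alpha,m-\one_I}$ equals $1$, so that
\[
 C_m=\bigoplus_{j\ge0}u^jW,\qquad W=Be_m\otimes\Lambda .
\]
If $k=0$, then $K_m=C_m$.
Otherwise let $a\ge0$ be the largest integer such that $m-ak\ge-p$.
Consider $\omega=\sum_j u^jw_j$ with $w_j\in W$.
Since $u^je_m=\tau^jx^{m-jk}\upsilon$,
we have $\omega\in L$ if and only if $w_j=0$ for $j>a$.
Likewise $x^{-k}\kappa\wedge\omega\in L$ if and only if
$\kappa\wedge w_j=0$ for $j\ge a$.
Writing $W_0$ for the kernel of $\kappa\wedge{}$ on $W$, we obtain
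\[
 C_m/K_m=u^a(W/W_0)\oplus u^{a+1}W\oplus u^{a+2}W\oplus\cdots .
\]
Filter this complex increasingly,
by giving the $i$-forms in $u^jW$ the level $j-i$.
The filtration is exhaustive and bounded below.
The operator $u\kappa\wedge{}$ preserves the level.
The operator $d$ preserves $u^jW$, so it lowers the level.
The associated graded complex is therefore given by
\[
 0\longrightarrow W/W_0\xrightarrow{\ \kappa\wedge\ }W
  \xrightarrow{\ \kappa\wedge\ }W\xrightarrow{\ \kappa\wedge\ }\cdots .
\]
This sequence is exact, because $\kappa$ is a nonzero vector of $\Lambda^1$.
Hence $C_m/K_m$ is acyclic. \qed

\subsubsection{Proof of Proposition \ref{prop:gr}}
\label{ss:gr-proof}

The terms of $C$ have homogeneous $T$-bases by Corollary \ref{cor:free}.
In the basis $(\eta_I)$, the condition defining $K$
involves neither $\lambda$ nor $\tau$.
So the module $K^j$ of $j$-forms in $K$ has a $T$-basis of degree $-j$.
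By Proposition \ref{prop:qis}, the cone of $K\to C$ is
a bounded acyclic complex of free $T$-modules.
It is therefore contractible, and remains acyclic modulo $(\lambda,\tau)$.

For a graded $T$-module $M$, there is a natural map
\[
 T\otimes_\C\bigl(M/(\lambda,\tau)M\bigr)_{\deg=q}\longrightarrow\Gr_q^FM .
\]
It is bijective if $M$ has a homogeneous basis,
since both sides are then free on the basis elements of degree $q$.
Hence $\Gr_q^FK\to\Gr_q^FC$ is a quasi-isomorphism.

The only term of $\Gr_q^FK$ is $K^{-q}$, so its differential is zero.
On $C$ we have $[\nabla,x_i]=\lambda\cdot(dx_i/\lambda)\wedge{}$.
The operator $(dx_i/\lambda)\wedge{}$ is a $T$-linear endomorphism of $C$
of degree $-1$, and so
\begin{equation}
\label{eq:lower}
 (dx_i/\lambda)\wedge F_qC\subset F_{q-1}C .
\end{equation}
Thus $\nabla$ commutes with the $x_i$ on $\Gr_q^FC$. \qed

\section{The case of mixed twistor $\cD$-modules}
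\label{s:twistor}

\subsection{Preliminary}
\label{ss:prelim}

\subsubsection{The module $\Mt$}

By definition, $\cL_*(\varphi,Z)$ is the canonical prolongation $[*Z]$
of $\cO_{\C_\lambda\times Y}(*Z)\upsilon$; see \cite[\S3.2]{GKZ}.
We use two facts from the general construction of such prolongations.
Both are also inputs in \cite{MoK}.
\begin{description}
\item[(L1)]
$\cL_*(\varphi,Z)$ is a coherent $\cR_Y$-submodule of
$\cO_{\C_\lambda\times Y}(*Z)\upsilon$, and its formation is local on $Y$
\cite[\S3.1.2, \S3.3, \S5.4.1]{MTM}.
\item[(L2)]
If $Z$ is normal crossing and $\varphi$ defines a holomorphic map
$Y\to\PP^1$, then $\cL_*(\varphi,Z)$ is generated over $\cR_Y$
by $\cO_{\C_\lambda\times Y}(Z)\upsilon$.
This is the construction of \cite[\S5.3.3]{MTM}
in rank one, with trivial parabolic structure and residues.
\end{description}
For $\varphi=\tau f$, we apply (L2) only on $\{\tau\ne0\}$.
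It says nothing about the indeterminacy locus of $\tau f$
or about the $V$-filtration along $\tau$.

\begin{lemma}
\label{lem:M}
Let $\cL'=\cR_{X^{(1)}}\cdot\cO(D)\upsilon$. Then $\Mt=\cL'(*\tau)$.
\end{lemma}

\begin{proof}
By (L1) and (L2), $\cL'$ and $\cL_*(\tau f,D)$ are
locally finitely generated $\cR_{X^{(1)}}$-submodules of $\cE$
which agree on $\{\tau\neq0\}$.
Let $w$ be a local section of one of them.
Write the other one locally as an increasing union of
coherent $\cO$-submodules $G_q\subset\cE$.
The coherent ideals $\{g\in\cO\mid gw\in G_q\}$ increase with $q$,
so they are locally stationary.
Their union is the unit ideal on $\{\tau\ne0\}$.
By the Nullstellensatz, it locally contains a power of $\tau$.
\end{proof}

\begin{remark}
In \cite[\S3]{MoK}, the module $\cL_*(\tau f,D)$ appears as
$\mathfrak{M}[*H^{(1)}]$.
That is, the pure twistor $\cD$-module of $\tau f$ is localized
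only along the components of $D$ not contained in $P$.
Since $\partial_\tau$ multiplies $e^{\tau f}$ by $f$,
the underlying $\cD$-module is already $\cO_{X^{(1)}}(*D)e^{\tau f}$.
The morphism to the further localization along $P$ is thus an isomorphism
of $\cD$-modules, and hence of mixed twistor $\cD$-modules.
\end{remark}

\subsubsection{Local coordinate systems}
\label{ss:local}

Define $\cR$-submodules of $\cE(*\tau)$ by
\[
 \cN_\alpha=\cR\cdot\cO(D+[\alpha P])\upsilon,\qquad
 \cN_{\alpha-r}=\tau^r\cN_\alpha\qquad(0\le\alpha<1,\ r\in\Z).
\]
Let $z=(\lambda_0,\tau_0,Q)$ be any point of $\C_\lambda\times X^{(1)}$.
Choose coordinates centered at $Q$ in which $D=\{x_1\cdots x_\ell=0\}$ and
\[
 f=x^{-k}+h,\qquad k\in\Z_{\ge0}^\ell,\quad h\text{ holomorphic},
\]
as follows.
If $f(Q)=\infty$, then $1/f$ is a unit times a monomial $x^k$ with $k\neq0$.
We absorb the unit into a coordinate and take $h=0$.
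If $f(Q)\neq\infty$, we take $k=0$ and $h=f-1$.

We apply \S\ref{s:poly} to these $\ell$ and $k$.
The ring $\cO_z$ of convergent power series is flat over $A$,
and $\cO_z\otimes_AE[\tau^{-1}]=\cE(*\tau)_z$.
For $g\in\cO_z$ and $w\in E[\tau^{-1}]$, the Leibniz rule reads
\begin{align}
 \eth_{x_i}(gw)&=g\,\eth_iw
   +(\lambda\partial_{x_i}g+\tau g\,\partial_{x_i}h)\,w,
 \label{eq:leib-x}\\
 \tau\eth_\tau(gw)&=g\,sw+\tau\,(\lambda\partial_\tau g+gh)\,w .
 \label{eq:leib-tau}
\end{align}
Let $0\le\alpha<1$.
By (\ref{eq:leib-x}), $\cO_zN_\alpha$ is stable under $\cR_z$,
and by induction on $|\nu|$ every $\eth^\nu e_{-p-\one}$ lies in
$\cR_ze_{-p-\one}=(\cN_\alpha)_z$.
Using flatness and multiplying by powers of $\tau$, we obtain
\begin{equation}
\label{eq:stalk}
 (\cN_\alpha)_z=\cO_zN_\alpha=\cO_z\otimes_AN_\alpha\qquad(\alpha\in\R).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

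\subsubsection{A description of the $V$-filtration}

We check (V1)--(V3) for $\cN_\bullet$.
By (\ref{eq:leib-tau}), (\ref{eq:stalk}) and Proposition \ref{prop:V},
it is an increasing filtration by $V_0\cR$-modules.
It is right continuous because $[\alpha P]$ is.
We have $\tau\cN_\alpha=\cN_{\alpha-1}$ by definition, and so
$\eth_\tau\cN_\alpha\subset\tau^{-1}\cN_\alpha=\cN_{\alpha+1}$.
This is (V2).

It follows that $\bigcup_\alpha\cN_\alpha=\cN_0(*\tau)$ is
an $\cR_{X^{(1)}}$-module.
Since $\cO(D)\upsilon\subset\cN_0\subset\cL'$,
it equals $\Mt$ by Lemma \ref{lem:M}.
For coherence we use the standard criterion \cite[Appendix A]{Kashiwara}:
a locally finitely generated $V_0\cR$-module is coherent
if its locally finitely generated $\cO$-submodules, on any open set,
are $\cO$-coherent.
The module $\cN_\alpha$ is locally cyclic,
and it inherits the latter property from $\cE(*\tau)$.
This proves (V1).

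By (\ref{eq:stalk}), the stalk of $\cN_\alpha/\cN_{<\alpha}$ at $z$ is
$\cO_z\otimes_A(N_\alpha/N_{<\alpha})$.
Multiplication by $\lambda-\lambda_0$ is injective on it,
by Proposition \ref{prop:V} and flatness.
So the quotient is strict.
It is killed by $\tau$, and therefore (\ref{eq:leib-tau}) shows that
$\tau\eth_\tau$ acts on the stalk as $1\otimes s$.
Thus $(\tau\eth_\tau+\alpha\lambda)^{n+1}$ acts as zero.
This proves (V3).
Hence $\cN_\alpha=U_\alpha\Mt$, which is (i).

\subsubsection{Quasi-isomorphism}

Let $0\le\alpha<1$.
A logarithmic form has at most a simple pole along $D$.
So $\omega\mapsto\upsilon\otimes\omega$ defines a morphism of complexes
\[
 \iota:\Ot_f^\bullet(\alpha)\longrightarrow\cN_\alpha\otimes\Ot^\bullet .
\]
It is $\C^*$-equivariant because $\upsilon$ is invariant.
We study it at a point $z$, in the coordinates of \S\ref{ss:local}.

By (\ref{eq:stalk}), the stalk of the target is $\cO_z\otimes_AC$.
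The stalk of the source is $\cO_z\otimes_AK$.
Indeed, if $f(Q)=\infty$, then $K$ is the kernel of the $A$-linear map
$\lambda^{-1}df\wedge{}:L\to(E\otimes\Lambda)/L$.
The sheaf $\Omega_f^\bullet(\alpha)$ is the analogous kernel on $X$,
and $\cO_z$ is flat over both $A$ and $\cO_{X,Q}$.
If $f(Q)\ne\infty$, then $K=L$ and
$\Omega_f^\bullet(\alpha)=\Omega_X^\bullet(\log D)$ near $Q$.

Filter the two stalks by $\cO_z\otimes_AF_qK$ and $\cO_z\otimes_AF_qC$.
These filtrations are exhaustive, and they vanish for $q<-n$.
The first is the stupid filtration,
so its graded complexes are $\cO_z\otimes_A\Gr^F_qK$.
By (\ref{eq:leib-x}), the differential of the target is
\[
 g\otimes w\longmapsto g\otimes\nabla w
 +\sum_i(\lambda\partial_{x_i}g+\tau g\,\partial_{x_i}h)\otimes
   \Bigl(\frac{dx_i}{\lambda}\wedge w\Bigr).
\]
By (\ref{eq:lower}), the sum lowers the filtration.
So the second filtration is also by subcomplexes,
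with graded complexes $\cO_z\otimes_A\Gr^F_qC$.
Thus $\Gr_q^F\iota_z$ is obtained from the quasi-isomorphism of
Proposition \ref{prop:gr} by the flat extension $A\to\cO_z$.
It is a quasi-isomorphism for every $q$, and hence so is $\iota_z$.
This proves (ii). \qed

\end{document}
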